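\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\e}{\mathbf e}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\medskip\noindent{\bf step #1} #2.\par\smallskip}

\title[Blow up for the equivariant Schr\"odinger map]{A short proof of blow up for the energy critical equivariant Schr\"odinger map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Merle, Rapha\"el and Rodnianski: a codimension one set of smooth, well localized, 1-equivariant data close to the ground state generates Schr\"odinger maps which concentrate a bubble at the speed $(T-t)/|\log(T-t)|^2$ and leave an $\dot H^2$ remainder. We work in the Coulomb frame with three derivatives of the map, and use no nonlinear approximate solution, orthogonality condition or Morawetz functional. The only dispersive input is the pseudo-conformal identity for a shrinking repulsive potential.
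\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

The Schr\"odinger map flow from the plane to the sphere is
\begin{equation}\label{sm}
\pa_tu=u\wedge\Delta u,\qquad u_{|t=0}=u_0,\qquad u(t,x)\in\mathbb S^2,\quad x\in\RR^2 .
\end{equation}
It conserves the Dirichlet energy, and this energy is unchanged by the scaling $u\mapsto u(\mu^2t,\mu x)$. Let $(e_1,e_2,e_3)$ be the canonical basis of $\RR^3$ and $R=e_3\wedge$. A map is 1-equivariant if $u=e^{\theta R}v(r)$ in polar coordinates; we call $v$ its profile. The ground state harmonic map and its orbit under scaling and rotation are
\[
Q=e^{\theta R}\Big(\frac{2r}{1+r^2},\,0,\,\frac{1-r^2}{1+r^2}\Big),\qquad
Q_{\la,\Theta}(x)=e^{\Theta R}Q\Big(\frac x\la\Big).
\]
We denote by $\X$ the set of smooth 1-equivariant maps $u:\RR^2\to\mathbb S^2$ with $u(0)=e_3$ and $\nabla u\in H^\infty=\bigcap_kH^k$.

\subsection{On blow up near harmonic maps}

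In the equivariance classes of index at least three the harmonic maps are asymptotically stable \cite{GKT,GNT}, and for index two nearby solutions are global \cite{BPT}. For index one, Bejenaru and Tataru \cite{BT} proved that $Q$ is unstable in $\dot H^1$, although it is stable in a stronger topology.

The first blow up solutions of \eqref{sm} are due to Merle, Rapha\"el and Rodnianski \cite{MRR}. Their speed is the one predicted for the harmonic heat flow in \cite{BHK} and established for that flow in \cite{RS}. The proof in \cite{MRR} develops the method of \cite{RoS,RR}. An approximate solution is built as an expansion in two parameters, four orthogonality conditions are imposed on the remainder, and four derivatives of this remainder are controlled by a mixed energy/Morawetz functional adapted to a quasilinear system. Jendrej, Xu, Yuan and Zhao \cite{JXYZ} recently extended this scheme, with an additional virial correction, to a sequence of speeds which starts with that of \cite{MRR}. These are the two constructions of this regime known to us. Perelman \cite{P} obtained a continuum of other speeds by a different method.

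\subsection{Statement of the result}

Our purpose is to give a simpler proof of the main theorem of \cite{MRR}, in the following form.

\begin{theorem}[Blow up near the ground state]\label{main}
Let $\varepsilon>0$. There exist $\eta>0$ and a continuous curve $(u^a)_{|a|\le1}$ in $\X$, with
\[
u^a-Q\in C_c^\infty(\RR^2),\qquad \|u^a-Q\|_{\dot H^1}<\varepsilon,
\]
such that the following holds. For every 1-equivariant $\varphi\in H^\infty(\RR^2;\RR^3)$ with $\|\varphi\|_{H^5}<\eta$, for instance $\varphi=0$, there is $a\in[-1,1]$ such that the solution of \eqref{sm} with data $u_0=(u^a+\varphi)/|u^a+\varphi|$ blows up at a finite time $T$. Moreover there exist $(\la,\Theta)\in C^1([0,T);\RR_+^*\times\RR)$, $\kappa>0$, $\Theta^*\in\RR$ and $u^*\in\dot H^1$ such that, as $t\to T$,
\begin{gather}
u(t)-Q_{\la(t),\Theta(t)}\to u^*\ \text{ in }\dot H^1,\qquad \Delta u^*\in L^2,\label{conv}\\
\la(t)=(\kappa+o(1))\frac{T-t}{|\log(T-t)|^2},\qquad \Theta(t)\to\Theta^*.\label{speed}
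\end{gather}
\end{theorem}

\noindent{\it Comments on the result}

\smallskip
{\it 1. Codimension one.} One real parameter is adjusted for each small perturbation $\varphi$. This is the meaning of codimension one in \cite{MRR}; as there, no manifold structure is claimed. The particular curve is unimportant, see Proposition \ref{shoot}.

\smallskip
{\it 2. What is different.} We estimate the time derivative of one scalar function, in $L^2$. Local decay replaces the fourth order Lyapunov functional. One explicit linear corrector replaces the approximate solution. The modulation parameters are values of the solution at one radius, so that no coercivity estimate under orthogonality conditions is needed. The only result on \eqref{sm} that we quote is the local theory for smooth data.

\smallskip
{\it 3. Borrowed ideas.} The Coulomb frame comes from \cite{CSU}, and the equation \eqref{eqq} from \cite{GKT,GNT}; see also \cite{BT,BIKT}. Pointwise modulation conditions appear in \cite{BT}. Kim, Kwon and Oh \cite{KKO} showed, for the Chern--Simons--Schr\"odinger equation, how nonlinear covariant unknowns simplify a blow up construction. The repulsivity of the conjugate Hamiltonian was exploited in \cite{RoS,RR,MRR}. The pseudo-conformal identity is due to Ginibre and Velo \cite{GV}; see \cite{So} for its use with repulsive and time dependent potentials. From \cite{MRR} we keep the bootstrap and shooting framework, the averaging of a parameter over a large scale, and the cancellation of a tail at the parabolic scale. The instability by rotation is also analyzed formally in \cite{BW}.

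\medskip
\noindent{\bf Notations}: For functions of $r$, the $L^p$ norms and the scalar product $\langle\cdot,\cdot\rangle$ refer to the measure $r\,dr$, and $\|\cdot\|=\|\cdot\|_{L^2}$, $\Delta=\pa_r^2+r^{-1}\pa_r$, $\Lambda=r\pa_r$. We fix a smooth cut-off $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\chi_M=\chi(\cdot/M)$. We set
\[
\T f(r)=\int_r^\infty f(r')\frac{dr'}{r'}=\int_1^\infty f(sr)\frac{ds}s,\qquad\text{so that}\quad \|\T f\|\le\|f\| .
\]
To a small $\la>0$ we associate
\[
\ell=|\log\la|,\qquad \rho=\ell\sqrt\la .
\]
The constants in $\lesssim$, $\simeq$, $O(\cdot)$ and $\ell^C$ are universal, and may change from line to line.

\subsection{Strategy of the proof}

The following description is heuristic and is not used later.

\step{1}{A scalar equation}
The defect $q$ in the Bogomol'nyi equation, written in the Coulomb frame, solves $i\pa_tq+\Delta q=Uq$ with $U$ real. The potential $U$ is close to an explicit repulsive potential $V$ living at the scale $\la$ of the bubble.

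\step{2}{Motion of the bubble}
We encode the scale and the phase in a complex number $\zeta$ with $|\zeta|=\la$. Its velocity $c$ can be read on $q$, since $iq\approx c\log(r^2/\la^2)$ for $\la\ll r\lesssim\rho$. Here $\rho^2$ is the size of $T-t$. The mean of $iq$ on the disc of radius $\rho$ is thus $m\approx c\ell$. If $w=\pa_tq$ is small enough, $m$ varies only because the disc shrinks, and $\dot m\approx-c\dot\ell$. Hence $c\ell^2$ is almost constant. The point $\zeta$ moves along an almost straight line, and blow up occurs when it hits the origin. This is one real condition, and it leads to \eqref{speed}.

\step{3}{Control of $w$}
The previous step requires $\|w\|\lesssim\ell^{-2-\delta}\rho^{-1}$ for some $\delta>0$. The function $w$ solves a linear equation with potential $V$ and a source concentrated at the scale $\la$. Since $\la$ decreases, the pseudo-conformal identity gives local decay at the rate $1/t$. After one explicit correction, a $TT^*$ argument yields the bound with $\delta=\frac12$.

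\medskip
Section 2 derives the equation for $q$, and Section 3 proves local decay. We set up the bootstrap in Section 4 and close it in Section 5. Theorem \ref{main} is proved in Section 6. The Appendix contains two elementary ODE estimates.

\section{The 1-equivariant flow in the Coulomb frame}

\subsection{Cauchy theory}\label{cauchy}

We use the following classical result \cite{SSB,DW,Mc}. If $u_0:\RR^2\to\mathbb S^2$ is smooth and $\nabla u_0\in H^\infty$, then \eqref{sm} has a unique solution with $u-u_0\in C^\infty([0,\tau];H^k)$ for all $k$. The time $\tau>0$ depends only on a bound for $\|\nabla u_0\|_{H^2}$, and for $k\ge2$ the norm $\|\nabla u\|_{H^k}$ is bounded on $[0,\tau]$ in terms of $\|\nabla u_0\|_{H^k}$.

Hence the flow preserves $\X$, and $\|\nabla u\|_{H^2}$ is unbounded if the life span is finite. The difference $z=u-u'$ of two solutions satisfies $\pa_tz=u\wedge\Delta z+z\wedge\Delta u'$, so that $\frac d{dt}\|z\|_{H^1}^2\lesssim\|\nabla u'\|_{W^{2,\infty}}\|z\|_{H^1}^2$. By interpolation, convergence of the data in every $H^k$ implies convergence of the solutions in every $H^k$, on compact subintervals of the life span of the limit.

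\subsection{The Coulomb frame}\label{frame}

Let $u=e^{\theta R}v(t,r)$ be a solution in $\X$, and $J=v\wedge$. Let $\e(t,r)$ be a smooth unit vector field tangent to $\mathbb S^2$ at $v$ and parallel in $r$, that is $\pa_r\e=-(\e\cdot\pa_rv)v$. For $X\in\RR^3$ we write $[X]=X\cdot\e+iX\cdot J\e$, and we define
\[
n=v_3,\qquad \nu=[e_3],\qquad q=[\pa_rv]+\frac\nu r,\qquad \psi=[\pa_tv],\qquad \alpha=\pa_t\e\cdot J\e .
\]
Then $|\nu|^2=1-n^2$ and $[Rv]=-i\nu$. Differentiating $\alpha$ gives
\begin{equation}\label{curv}
\pa_r\alpha=\Im\Big(\bar\psi\Big(q-\frac\nu r\Big)\Big),
\end{equation}
which is integrable in $r$. Rotating $\e$ by an angle depending only on $t$, we impose $\alpha(t,\infty)=0$. The frame is then unique up to a constant rotation.

Let $E(t,x)$ be the parallel transport of $\e(t,0)$ along the rays from the origin. It is a smooth frame on $\RR^2$, with bounded derivatives. By equivariance $e^{\theta R}\e$ is obtained by rotating $E$ by the angle $\theta$. It follows that $e^{2i\theta}q$ is the coordinate of $\pa_1u+u\wedge\pa_2u$ in the frame $E$. Call a function $f(r)$ \emph{regular} if $e^{2i\theta}f\in H^\infty(\RR^2)$. Thus $q$ and its time derivatives are regular, which justifies the computations below. The frame $E$ solves a linear ODE along each ray. Hence, once its value at the origin is fixed, it depends continuously on $u$ in $C^2_{loc}$ under $H^5$ perturbations, and so does $e^{2i\theta}q$ in $H^2$.

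\begin{lemma}[Equations in the Coulomb frame]\label{gauge}
We have
\begin{gather}
\pa_r\nu=-n\Big(q-\frac\nu r\Big),\qquad \pa_rn=\Re(\bar\nu q)-\frac{1-n^2}r,\label{oder}\\
(\pa_t+i\alpha)\nu=-n\psi,\qquad \pa_tn=\Re(\bar\nu\psi),\label{odet}\\
\psi=i\Big(\pa_r+\frac{1+n}r\Big)q,\qquad (\pa_t+i\alpha)q=\Big(\pa_r-\frac nr\Big)\psi .\label{psi}
\end{gather}
Moreover, with $N=-\frac12|q|^2+\T\big(|q|^2-\frac2r\Re(\bar q\nu)\big)$, we have $\alpha=N+\frac1r\Re(\bar q\nu)$ and
\begin{equation}\label{eqq}
i\pa_tq+\Delta q=Uq,\qquad U=\frac{2(1+n)}{r^2}+N .
\end{equation}
In particular $\|q(t)\|$ is constant.
\end{lemma}

\begin{proof}
A tangent field $X$ satisfies $[\pa_rX]=\pa_r[X]$ and $[\pa_tX]=(\pa_t+i\alpha)[X]$. The choice $X=e_3-nv$ gives the equations for $\nu$, and those for $n$ follow from $n=e_3\cdot v$. Since $R^2v=ne_3-v$, the equation \eqref{sm} reads
\[
\psi=i\Big\{\Big(\pa_r+\frac1r\Big)\Big(q-\frac\nu r\Big)+\frac{n\nu}{r^2}\Big\},
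\]
which is the first identity in \eqref{psi} by \eqref{oder}. The second follows from \eqref{odet} and $(\pa_t+i\alpha)[\pa_rv]=\pa_r\psi$. Inserting $\psi$ in \eqref{curv} and using \eqref{oder}, we get
\[
-\pa_r\alpha=\pa_r\Big(\frac{|q|^2}2-\frac{\Re(\bar q\nu)}r\Big)+\frac{|q|^2}r-\frac{2\Re(\bar q\nu)}{r^2},
\]
and we integrate from infinity. Finally
\[
\Big(\pa_r-\frac nr\Big)\Big(\pa_r+\frac{1+n}r\Big)=\Delta-\frac{(1+n)^2}{r^2}+\frac{\pa_rn}r=\Delta-\frac{2(1+n)}{r^2}+\frac{\Re(\bar q\nu)}r,
\]
so that \eqref{psi} gives \eqref{eqq}.
\end{proof}

\subsection{The linear Hamiltonian and its factorization}

Given $\la>0$, let $y=r/\la$ and
\[
h=\frac{2y}{1+y^2},\quad Z=\frac{1-y^2}{1+y^2},\quad g=\frac hr=\frac{2\la}{\la^2+r^2},\quad V=\frac{2(1+Z)}{r^2}=\frac4{r^2}-\frac4{\la^2+r^2}.
\]
The dependence on $\la$ is left implicit. We set
\[
A=-\pa_r+\frac Zr,\qquad A^*=\pa_r+\frac{1+Z}r,\qquad H=AA^*=-\Delta+V .
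\]
(This operator is called $\tilde H$ in \cite{MRR}.) We have $Ah=0$, $V\ge g^2$ and $\la\pa_\la V=2g^2$. For regular $f$,
\begin{equation}\label{form}
\|A^*f\|^2=\langle Hf,f\rangle\ge\|\pa_rf\|^2+\|gf\|^2 .
\end{equation}
Define
\[
\Gamma=(1+y^{-2})\log(1+y^2)-1,\qquad\text{so that}\quad\Lambda\Gamma=2-2y^{-2}\log(1+y^2).
\]
Both are $y^2$ times a smooth function of $y^2$. Moreover
\begin{equation}\label{Gamma}
A^*\Gamma=\frac h\la,\qquad H\Gamma=0,\qquad H\Lambda\Gamma=2g^2\Gamma .
\end{equation}
The first identity is a direct computation, the second follows from $Ah=0$, and the third is obtained by applying $\la\pa_\la$ to the second.

The next two lemmas are proved in the Appendix.

\begin{lemma}[Inversion of $H$]\label{elliptic}
Let $f$ be regular and $p=A^*f$. Then
\[
\|p-p(\la)h\|_{L^\infty}+\Big\|\frac{p-p(\la)h}r\Big\|+\Big\|\frac{f-\la p(\la)\Gamma}r\Big\|_{L^\infty}\lesssim\|Hf\| .
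\]
\end{lemma}

\begin{lemma}[Distance to the bubble]\label{compare}
There is $\delta_*>0$ such that the following holds. Let $\sigma:(0,\infty)\to\mathbb S^2\subset\mathbb C\times\RR$ be $C^1$, with $\sigma(\la)=(\xi,0)$ and
\[
\Big|\pa_r\sigma+\frac{e_3-\sigma_3\sigma}r\Big|\le f,\qquad\|f\|\le\delta_* .
\]
Then $d=|\sigma-(\xi h,Z)|$ satisfies $d\le\frac12$, $|\sigma_3-Z|\le hd+d^2$, and
\[
\|d\|_{L^\infty}+\|d/r\|\lesssim\|f\|,\qquad\|d/r\|_{L^4}\lesssim\|f\|_{L^4}.
\]
If in addition $f\le M\min(1,r/\la)$ with $M\la\le1$, then $d\lesssim Mr$.
\end{lemma}

Suppose that $\|q\|\le\delta_*$ and $v(\la)=e^{\Theta R}e_1$. Lemma \ref{compare} applies with $f=|q|$ to $\sigma=v$, by the definition of $q$, and to $\sigma=(\nu,n)$, by \eqref{oder}. From now on $d$ is the sum of the two corresponding distances. Subtracting the equations for the profiles of $u$ and $Q_{\la,\Theta}$, we obtain
\begin{equation}\label{grad}
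|\nabla(u-Q_{\la,\Theta})|\lesssim|q|+\frac dr .
\end{equation}

\section{Local decay around a shrinking bubble}

Let $\la(t)>0$ be smooth on a compact interval. Under $f\mapsto e^{2i\theta}f$, the operator $H$ becomes $-\Delta_{\RR^2}+W$ with $W=-4/(\la^2+|x|^2)$. This potential is smooth with bounded derivatives. Hence $i\pa_tf=Hf$ has a unitary propagator $S(t,s)$, which preserves the Schwartz class in this identification.

\begin{proposition}[Local decay]\label{decay}
If $\la$ is nonincreasing, then for $s<t$,
\[
\|g(t)S(t,s)g(s)\|_{L^2\to L^2}\le\min\Big(\frac1{2(t-s)},\frac4{\la(t)^2}\Big).
\]
\end{proposition}

\begin{proof}
The second bound follows from $g\le2/\la$. For the first, let $\tau=t-s$ and $\phi=e^{2i\theta}S(t,s)f$, with $e^{2i\theta}f$ in the Schwartz class. The operator $\mathcal J=x+2i\tau\nabla$ commutes with $i\pa_t+\Delta$, so that
\[
(i\pa_t+\Delta-W)\mathcal J\phi=2i\tau\phi\nabla W .
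\]
Together with $\pa_t|\phi|^2=-2\operatorname{div}\Im(\bar\phi\nabla\phi)$, this gives the pseudo-conformal identity
\[
\frac d{dt}\int_{\RR^2}\big(|\mathcal J\phi|^2+4\tau^2W|\phi|^2\big)=\int_{\RR^2}\big(4\tau(2W+x\cdot\nabla W)+4\tau^2\pa_tW\big)|\phi|^2 .
\]
Here $2W+x\cdot\nabla W=-2g^2\le0$ and $\pa_tW=2g^2\dot\la/\la\le0$. The angular component of $\mathcal J\phi$ has modulus $4\tau|\phi|/r$. The integrand on the left is therefore at least $4\tau^2V|\phi|^2\ge4\tau^2g^2|\phi|^2$, and
\[
2(t-s)\|g(t)S(t,s)f\|\le\|rf\| .
\]
We conclude by density, since $rg(s)\le1$.
\end{proof}

\section{The bootstrap regime}

\subsection{Bootstrap setup}

Let $\la$ be a radius at which the map crosses the equator, that is $n(\la)=0$. We define $\Theta$, $\zeta$ and $c$ by
\begin{equation}\label{param}
v(\la)=e^{\Theta R}e_1,\qquad\zeta=\la\nu(\la),\qquad c=\la\psi(\la)=i\la(A^*q)(\la),
\end{equation}
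where the last equality follows from \eqref{psi}. Note that $|\zeta|=\la$.

Let $\la_*>0$ be a small universal constant, which is decreased finitely many times below. We say that $u_0\in\X$ is \emph{admissible} if $n$ has a zero $\la<\la_*$ for which
\begin{equation}\label{adm}
\|q\|<\delta_*,\qquad\|A^*q\|<\frac12,\qquad\|Hq\|<\frac1{\ell^3\rho},\qquad\big|\ell^2|c|-1\big|<\frac1{40}.
\end{equation}
Its \emph{angle} is $\vartheta(u_0)=\arg(-\zeta/c)$. None of these quantities depends on the constant rotation of the frame. We fix this rotation by requiring $c(0)<0$, so that $\vartheta(u_0)=\arg\zeta(0)$.

Consider the solution with admissible data $u_0$. Assume that $n(t,\cdot)$ has a smooth branch of zeros $\la(t)\le\la_*$ on $[0,t_1]$, starting from the above one, and that on this interval
\begin{gather}
\|A^*q\|\le1,\qquad\|Hq\|\le\frac1{\ell^2\rho},\qquad|\ell^2c+1|\le\frac1{10},\label{boot}\\
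|\arg\zeta|\le\frac\pi4 .\label{cone}
\end{gather}

\begin{proposition}[Trapped regime]\label{trap}
Under these assumptions $\la$ is decreasing, and on $[0,t_1]$,
\begin{equation}\label{improved}
\|A^*q\|\le\frac34,\qquad\|Hq\|\lesssim\frac1{\ell^{5/2}\rho},\qquad|\ell^2c+1|\le\frac1{20}.
\end{equation}
Moreover
\begin{equation}\label{cauchyc}
|(\ell^2c)(t')-(\ell^2c)(t)|\lesssim\ell(t)^{-1/2}\qquad\text{for }0\le t\le t'\le t_1 .
\end{equation}
\end{proposition}

We work under these assumptions until the proposition is proved, at the end of Section \ref{energy}. We write $w=\pa_tq$, so that \eqref{eqq} becomes
\begin{equation}\label{eqw0}
iw=Hq+(U-V)q .
\end{equation}

\subsection{Bounds at fixed time}

\begin{lemma}\label{fixed}
We have
\begin{gather}
|iq-c\Gamma|\lesssim r\|Hq\|,\qquad|q|\lesssim\ell\min(1,r/\la),\qquad d\lesssim\ell r,\label{b1}\\
\|(1+g)q\|+\|q\|_{L^4}+\|d/r\|+\|d/r\|_{L^4}+\|\psi\|\lesssim1,\qquad\|q/r\|\le\ell^C,\label{b2}\\
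|\psi-ch/\la|\lesssim\rho^{-1},\qquad\frac{|\nu|}r+|\alpha|+|U-V|\le\ell^C(1+g),\label{b3}\\
\|iw-Hq\|=\|(U-V)q\|\le\ell^C .\label{b4}
\end{gather}
Moreover $\la$ is the only zero of $n$, and it is simple.
\end{lemma}

\begin{proof}
The first bound in \eqref{b1} is Lemma \ref{elliptic}. It implies the second for $r\le\rho$. By \eqref{form}, $\|\pa_rq\|+\|gq\|\le2$. For $r\ge\rho$ we can therefore use the radial Sobolev inequality $|q(r)|^2\lesssim(1+\log_+\frac1r)\|q\|_{H^1}^2$. Lemma \ref{compare} now gives $d\lesssim\ell r$.

The bounds on $q$ and $d$ in \eqref{b2} follow from these facts, the embedding $H^1\subset L^4$ and Lemma \ref{compare}; for $\|q/r\|$ we split the integral at $r=1$. In the same way $\int_0^\infty|q|\,dr/r\le\ell^C$. Next,
\begin{equation}\label{psiA}
\psi=iA^*q+i\,\frac{n-Z}r\,q,
\end{equation}
and the last term is $O(1)$ in $L^2$ and $O(\ell^2)$ in $L^\infty$. With Lemma \ref{elliptic} this gives both bounds on $\psi$.

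We have $|\nu|/r\le g+d/r$ and $|n-Z|/r^2\le gd/r+d^2/r^2$. Since $g$ is decreasing,
\[
\T\Big(|q|^2+\frac{2|q||\nu|}r\Big)\le\ell^C(1+g)\int_0^\infty|q|\frac{dr}r\le\ell^C(1+g).
\]
This proves \eqref{b3}, and \eqref{b4} follows from \eqref{b2}.

At a zero of $n$ we have $|Z|\le\frac12$, hence $r\simeq\la$ and $r\pa_rn=-1+O(\la\ell)<0$ by \eqref{oder}. So the zero is unique and simple.
\end{proof}

This proof uses \eqref{boot} at one time only, and does not use \eqref{cone}. It applies to every admissible map. By the continuity noted in Section \ref{frame}, admissibility is therefore an open condition for $H^5$ perturbations in $\X$, and $e^{i\vartheta}$ is continuous.

\subsection{Computation of the modulation equations}

\begin{lemma}[Motion of $\zeta$]\label{modul}
We have
\begin{equation}\label{mod}
\frac{\dot\la}\la-i\dot\Theta=\frac c\zeta+O(1),\qquad\frac{\dot\zeta}\zeta=\frac c\zeta+O(\rho^{-1}),\qquad\dot\ell\simeq\rho^{-2}.
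\end{equation}
\end{lemma}

\begin{proof}
Differentiating $v(t,\la(t))=e^{\Theta(t)R}e_1$ gives $\psi+\dot\la(q-\nu/\la)=-i\dot\Theta\nu$ at $r=\la$. We divide by $\nu$, which has modulus one there:
\[
\frac{\dot\la}\la-i\dot\Theta=\frac c\zeta+\dot\la\,\bar\nu q .
\]
Since $|q|\lesssim\ell$, we get $|\dot\la|\lesssim|c|\lesssim\ell^{-2}$, and the first estimate follows. By \eqref{boot} and \eqref{cone}, $-\Re(c/\zeta)\simeq\ell^{-2}\la^{-1}=\rho^{-2}$, which gives the third.

Since $n(t,\la)=0$, the equations \eqref{oder} and \eqref{odet} give $\frac d{dt}\nu(t,\la(t))=-i\alpha\nu$. By \eqref{curv},
\[
\frac d{dt}\arg\zeta=-\alpha(t,\la)=\int_\la^\infty\Im\Big(\bar\psi\Big(q-\frac\nu r\Big)\Big)dr .
\]
Replacing $q-\nu/r$ by $-\zeta g/\la$ produces an error bounded by
\[
\|\psi\|\Big(\int_\la^\infty\Big(|q|+\frac dr\Big)^2\frac{dr}r\Big)^{1/2}\le\ell^C .
\]
Replacing then $\psi$ by $ch/\la$ produces an error $O(\rho^{-1}\int_\la^\infty g\,dr)=O(\rho^{-1})$. As $\int_\la^\infty hg\,dr=1$, what remains is $\Im(c/\zeta)$.
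\end{proof}

In particular $\la$ and $\rho$ decrease. Taking $\ell$ as variable of integration, we obtain for fixed $k\in\RR$ and $j>0$
\begin{equation}\label{integ}
\int_0^t\ell^k\rho^{-j-2}ds\lesssim(\ell^k\rho^{-j})(t),\qquad\int_0^t\ell^k\rho^{j-2}ds\lesssim(\ell^k\rho^j)(0).
\end{equation}
For instance $t_1\lesssim\rho(0)^2$, so that $t_1\le1$.

We do not differentiate $c$. We replace it by an average $\gamma$, defined by
\[
L=\log\frac{\rho^2}{\la^2}=\ell+2\log\ell,\qquad m=\frac{2i}{\rho^2}\int_0^\rho q\,r\,dr,\qquad\gamma=\frac mL .
\]

\begin{lemma}[Law of the velocity]\label{law}
Let $\epsilon=\rho\|Hq\|+\ell^{-3}$, so that $\epsilon\le2\ell^{-2}$. Then
\[
|\gamma-c|\lesssim\ell^{-3},\qquad\Big|\frac d{dt}(L^2\gamma)\Big|\lesssim\epsilon\,\ell\,\dot\ell,\qquad|\dot\gamma|\lesssim\ell^{-3}\dot\ell .
\]
\end{lemma}

\begin{proof}
We have $\Gamma=\log y^2-1+O(y^{-2}\log y)$ for $y\ge2$, and the mean of $\log y^2$ on the disc $r\le\rho$ is $L-1$. Hence \eqref{b1} gives
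\[
m=c(L-2)+O(\epsilon),\qquad iq(\rho)-m=c+O(\epsilon).
\]
This proves the first bound. By \eqref{b4}, $\|w\|/\rho\lesssim\epsilon\rho^{-2}\simeq\epsilon\dot\ell$. Also $2\dot\rho/\rho=-\dot\ell(1-2/\ell)$. By Cauchy--Schwarz,
\[
\dot m=\frac{2i}{\rho^2}\int_0^\rho w\,r\,dr+\frac{2\dot\rho}\rho\big(iq(\rho)-m\big)=-\dot\ell\,\big(c+O(\epsilon)\big).
\]
Since $\dot L=\dot\ell(1+2/\ell)$, we have $\dot Lm=\dot\ell\,(cL+O(\ell^{-2}))$. The terms $cL\dot\ell$ cancel in the derivative of $Lm=L^2\gamma$, and the second bound follows. It implies the third.
\end{proof}

\section{Closing the bootstrap}

\subsection{Energy estimates}\label{energy}

We now prove Proposition \ref{trap}. Source terms are measured with the weight
\[
\omega=g+\rho^{-1},
\]
which is decreasing in $r$ and satisfies $\omega\ge1+g$ and $\omega\ge(g/\rho)^{1/2}$.

\step{1}{The bound on $A^*q$}
By \eqref{form}, \eqref{b4} and $\dot\la\le0$,
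\[
\frac d{dt}\|A^*q\|^2=\frac{2\dot\la}\la\|gq\|^2+2\Re\langle Hq,w\rangle\le2\|Hq\|\,\|iw-Hq\|\le\frac{\ell^C}\rho .
\]
By \eqref{integ}, the integral of the right-hand side tends to $0$ with $\la_*$. Hence $\|A^*q\|\le\frac34$.

\step{2}{A linear estimate}
We claim that if $z$ is regular, smooth in time, and $(i\pa_t-H)z=F$, then
\begin{equation}\label{linear}
\|F/\omega\|\lesssim\ell^{-3}\rho^{-2}\ \text{ on }[0,t_1]\quad\Longrightarrow\quad\|z(t)\|\le\|z(0)\|+C\ell^{-5/2}\rho^{-1}.
\end{equation}
Write $F=gk+\rho^{-1}k$ with $k=F/\omega$, and use Duhamel's formula. By unitarity and \eqref{integ}, the second term contributes $O(\ell^{-3}\rho^{-1})$. For the first, we expand the square and apply Proposition \ref{decay}. Since $\ell^{-3}\rho^{-2}$ increases with time and $t\le1$,
\begin{align*}
\Big\|\int_0^tS(t,s)(gk)(s)\,ds\Big\|^2&=2\Re\int_0^t\!\!\int_0^s\big\langle g(s)S(s,s')g(s')k(s'),k(s)\big\rangle\,ds'ds\\
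&\lesssim\int_0^t(\ell^{-6}\rho^{-4})(s)\int_0^s\min\Big(\frac1{s-s'},\frac1{\la(s)^2}\Big)ds'ds\\
&\lesssim\int_0^t\ell^{-5}\rho^{-4}ds\lesssim\ell^{-5}\rho^{-2}.
\end{align*}
This proves \eqref{linear}.

\step{3}{The equation for $w$}
Call $F$ \emph{negligible} if $\|F/\omega\|\le\ell^C\la^{-3/4}$. This is stronger than the hypothesis of \eqref{linear}, because $\ell^{-3}\rho^{-2}=\ell^{-5}\la^{-1}$. We claim that
\begin{equation}\label{eqw}
(i\pa_t-H)w=-2ic\Re(c/\zeta)\,g^2\Gamma+\mathcal R,\qquad\mathcal R\text{ negligible}.
\end{equation}

Negligible functions are stable under multiplication by $q$, by \eqref{b1}. They are also stable under $\T$, since $|\T F|\le\omega\T(|F|/\omega)$. The three functions
\begin{equation}\label{three}
(1+g)|w|,\qquad(1+g)^2|q|,\qquad\Big(|\psi|+\frac g\rho\Big)\frac{|q|}r
\end{equation}
are negligible. For the first, $\|w\|\lesssim\rho^{-1}\le\la^{-1/2}$. For the second we use \eqref{b2}. For the third we use $\|q/r\|\le\ell^C$ and
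\[
|\psi|\lesssim\frac h\la+\frac1\rho\lesssim\Big(\frac g\la\Big)^{1/2}+\omega\lesssim\Big(\frac\rho\la\Big)^{1/2}\omega=\ell^{1/2}\la^{-1/4}\omega .
\]

Differentiating \eqref{eqq} in time gives
\begin{gather*}
(i\pa_t-H)w=(U-V)w+q\,\pa_tN+\frac{2\pa_tn}{r^2}\,q,\\
\pa_tN=-\Re(\bar qw)+2\T\Big(\Re(\bar qw)-\frac{\Re(\bar w\nu+\bar q\,\pa_t\nu)}r\Big).
\end{gather*}
By \eqref{odet}, $|\pa_t\nu|\le|\alpha||\nu|+|\psi|$. So \eqref{b1}, \eqref{b3} and \eqref{three} show that $(U-V)w$ and $q\,\pa_tN$ are negligible. Next, $|\nu-\zeta h/\la|\le d$, so that \eqref{odet} and \eqref{b3} give
\[
|\pa_tn-h^2\Re(c/\zeta)|\lesssim d|\psi|+\frac h\rho .
\]
After multiplication by $|q|/r^2$, this error is at most $C\ell$ times the third function in \eqref{three}. We are left with $2\Re(c/\zeta)g^2q$, in which we replace $q$ by $-ic\Gamma$. By \eqref{b1} the error is $O(g^2r/(\la\rho))$, and
\[
\frac1{\la\rho}\Big\|\frac{g^2r}\omega\Big\|\le\frac{\|g^{3/2}r\|}{\la\rho^{1/2}}\lesssim(\la\rho)^{-1/2}\le\la^{-3/4}.
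\]
This proves \eqref{eqw}.

\step{4}{The corrector}
The main term in \eqref{eqw} is too large for \eqref{linear} by one factor $\ell$. We remove it with
\[
w_0=i\beta\chi_\rho P,\qquad\beta=\gamma\Re(\gamma/\zeta),\qquad P=\Lambda\Gamma-\frac2L\Gamma .
\]
By \eqref{Gamma}, $HP=2g^2\Gamma$. The multiple of $\Gamma$ is chosen to make $P$ small at $r\simeq\rho$. Indeed $\Gamma=\log(1+y^2)+O(1)$, and the formula for $\Lambda\Gamma$ gives, for $r\le2\rho$,
\[
|P|+|\Lambda P|\lesssim\frac{1+|\log(r/\rho)|}\ell+\frac{\log(1+y^2)}{y^2}.
\]
Therefore
\[
\big\||P|+|\Lambda P|+L^{-2}|\Gamma|\big\|_{L^2(r\le2\rho)}\lesssim\frac\rho\ell,\qquad\|[\Delta,\chi_\rho]P\|\lesssim\frac1{\ell\rho}.
\]
Lemmas \ref{modul} and \ref{law} give
\[
|\beta|\lesssim\ell^{-2}\rho^{-2},\qquad|\dot\beta|\lesssim\ell^{-2}\rho^{-4},\qquad|c\Re(c/\zeta)-\beta|\lesssim\ell^{-3}\rho^{-2}.
\]
We have $\pa_tP=\dot\ell\Lambda P+2\dot LL^{-2}\Gamma$ and $|\pa_t\chi_\rho|\lesssim\rho^{-2}$. Consequently
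\begin{equation}\label{w0}
\|w_0\|\lesssim\ell^{-3}\rho^{-1},\qquad\|\pa_tw_0\|+\|\beta[\Delta,\chi_\rho]P\|\lesssim\ell^{-3}\rho^{-3}.
\end{equation}
The difference $z=w-w_0$ solves
\[
(i\pa_t-H)z=-2i\big(c\Re(c/\zeta)-\beta\chi_\rho\big)g^2\Gamma-i\pa_tw_0-i\beta[\Delta,\chi_\rho]P+\mathcal R .
\]
The right-hand side satisfies the hypothesis of \eqref{linear}. For the first term, use $\omega\ge g$, $\|g\Gamma\|\lesssim1$ and $\|g\Gamma\|_{L^2(r\ge\rho)}\lesssim\ell\la/\rho\le\ell^{-1}$. For the next two, use \eqref{w0} and $\omega\ge\rho^{-1}$. By \eqref{adm}, \eqref{b4} and \eqref{w0}, $\|z(0)\|\lesssim(\ell^{-3}\rho^{-1})(0)$, and $\ell^{-3}\rho^{-1}$ increases with time. We conclude that
\[
\|Hq\|\le\|z\|+\|w_0\|+\ell^C\lesssim\ell^{-5/2}\rho^{-1}.
\]

\step{5}{The bound on $c$}
We now know that $\epsilon\lesssim\ell^{-5/2}$ in Lemma \ref{law}. Hence $|\frac d{dt}(L^2\gamma)|\lesssim\ell^{-3/2}\dot\ell$. Since $|L^2\gamma-\ell^2c|\lesssim\ell^{-1}\log\ell$, integration gives \eqref{cauchyc}. With \eqref{adm} and $c(0)<0$, this implies the last bound in \eqref{improved}. Proposition \ref{trap} is proved. \qed

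\subsection{Choice of the angle}

It remains to ensure \eqref{cone}.

\begin{proposition}[Shooting]\label{shoot}
Let $(u_0^a)_{a_-\le a\le a_+}$ be admissible maps such that $a\mapsto u_0^a-u_0^{a_-}$ is continuous with values in every $H^k$. Assume that $|\vartheta(u_0^a)|\le\frac\pi4$ and $\vartheta(u_0^{a_\pm})=\pm\frac\pi4$. Then for some $a$ the solution satisfies \eqref{boot} and \eqref{cone} during its whole life span.
\end{proposition}

\begin{proof}
Suppose not. For each $a$, the supremum $t_a$ of the times $t_1$ for which the bootstrap assumptions hold is then smaller than the life span. At $r=\la$ we have $|\nabla u|\ge1/\la$, so $\la$ has a positive limit at $t_a$. The assumptions thus hold on $[0,t_a]$, and the simple zero $\la(t)$ extends smoothly beyond $t_a$. By Proposition \ref{trap}, $\la<\la_*$ and the inequalities \eqref{boot} are strict at $t_a$. Hence $\arg\zeta(t_a)=\pm\frac\pi4$. This splits $[a_-,a_+]$ into two disjoint sets $I_\pm$.

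At any time in $[0,t_a]$ where $\arg\zeta=\pm\frac\pi4$, the bounds \eqref{mod} and \eqref{boot} give
\[
\pm\frac d{dt}\arg\zeta\ge\Big(\frac1{\sqrt2}-\frac1{10}\Big)\rho^{-2}-C\rho^{-1}>0 .
\]
Such a time must be $t_a$. In particular $a_\pm\in I_\pm$.

Let $a\in I_+$. There is $t'>t_a$ in the life span such that $\arg\zeta(t')>\frac\pi4$, while on $[0,t']$ the zero $\la(t)$ is simple and $\arg\zeta>-\frac\pi4$. By Sections \ref{cauchy} and \ref{frame}, the solution, its frame and this zero depend continuously on $a$ on $[0,t']$. So the same inequalities hold for nearby parameters, which therefore belong to $I_+$. Thus $I_+$ is open, and so is $I_-$. This contradicts the connectedness of $[a_-,a_+]$.
\end{proof}

\section{Description of the singularity formation}

In Sections \ref{finite} and \ref{asymp}, $u$ is a solution given by Proposition \ref{shoot} and $T$ is its life span.

\subsection{Finite time blow up}\label{finite}

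By \eqref{integ}, $T\lesssim\rho(0)^2<\infty$. Suppose that the decreasing function $\la$ has a positive limit at $T$. Then $|\nabla u|\le|q|+2|\nu|/r$ is bounded in $L^2\cap L^\infty$, by Lemma \ref{fixed}. The functions $\psi$ and $\psi/r$ are bounded in $L^2$, by \eqref{psiA} and Lemmas \ref{elliptic} and \ref{fixed}. So is $\pa_r\psi=w+i\alpha q+n\psi/r$. Since
\[
|\nabla\pa_tu|\le|\pa_r\psi|+\frac{|\psi|}r+|\nabla u||\psi|,
\]
$\pa_tu$ is bounded in $H^1$. The identity
\begin{equation}\label{lap}
\Delta u=-u\wedge\pa_tu-|\nabla u|^2u
\end{equation}
now bounds first $\nabla^2u$ and then $\nabla^3u$ in $L^2$. This contradicts Section \ref{cauchy}. Hence $\la(t)\to0$ as $t\to T$, and $\|\nabla u\|_{L^\infty}\ge1/\la\to\infty$.

\subsection{Asymptotics}\label{asymp}

\step{1}{Blow up speed and phase}
By \eqref{cauchyc}, $\ell^2c\to-c_*$ for some $c_*\in\mathbb C$ with $|c_*-1|\le\frac1{10}$. By \eqref{mod}, $\dot\zeta=-(c_*+o(1))\ell^{-2}$. Since $\zeta\to0$,
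\[
\zeta(t)=(c_*+o(1))\int_t^T\ell^{-2}ds .
\]
Thus $\arg\zeta\to\arg c_*$, and $\dot\la=\Re(\dot\zeta\bar\zeta)/\la=-(|c_*|+o(1))\ell^{-2}$. It follows that
\[
\frac d{dt}(\la\ell^2)=\dot\la\ell^2(1-2/\ell)\to-|c_*|,\qquad\la\ell^2=(|c_*|+o(1))(T-t).
\]
Taking logarithms gives $\ell=(1+o(1))|\log(T-t)|$, which proves the law for $\la$ in \eqref{speed} with $\kappa=|c_*|$. By \eqref{mod} again, $\frac d{dt}(\Theta+\arg\zeta)=O(\rho^{-1})$. This is integrable by \eqref{integ}, so $\Theta$ converges.

\step{2}{Convergence and regularity of the remainder}
Let $\tilde u=u-Q_{\la,\Theta}$. By \eqref{grad} and \eqref{b2},
\begin{equation}\label{L4}
\|\nabla\tilde u\|_{L^2\cap L^4}+\|\pa_tu\|_{L^2}\lesssim1\qquad\text{on }[0,T).
\end{equation}
In particular $u(t)-u_0$ converges in $L^2$ to a limit $u(T)-u_0$. We set $u^*=u(T)+e_3$.

Fix $\delta>0$. On $\{|x|>\delta\}$ we have $Q_{\la,\Theta}\to-e_3$ uniformly and $\nabla Q_{\la,\Theta}\to0$ in $L^2\cap L^4$. So \eqref{lap} and \eqref{L4} give
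\begin{equation}\label{outer}
\limsup_{t\to T}\|\Delta u(t)\|_{L^2(|x|>\delta)}\lesssim1,
\end{equation}
with a constant independent of $\delta$. Interpolating with the $L^2$ convergence, we find that $\nabla\tilde u\to\nabla u^*$ in $L^2(|x|>2\delta)$. On the other hand $\|\nabla\tilde u\|_{L^2(|x|<2\delta)}\lesssim\delta^{1/2}$, by \eqref{L4} and H\"older's inequality. Hence $\tilde u\to u^*$ in $\dot H^1$.

By \eqref{outer}, $\Delta u^*$ coincides away from the origin with a function of $L^2(\RR^2)$. The difference belongs to $H^{-1}(\RR^2)$ and is supported at one point, so it vanishes. This proves \eqref{conv}.

\subsection{The initial data}

We finally construct a curve of admissible data. Let $\la$ be small and
\[
q_*=i\ell^{-2}\,\Gamma\,\chi\,(1-\chi_{\la^2})\in C_c^\infty(0,\infty).
\]
Since $H\Gamma=0$, only the cut-offs contribute to $Hq_*$. We have $\Gamma=O(\ell)$ for $r\le2$ and $\Gamma=O(y^2)$ for $y\le1$, with corresponding bounds on the derivatives. Hence $\|q_*\|+\|Hq_*\|\lesssim\ell^{-1}$.

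For $|a|\le1$ we solve, on the compact manifold of orthonormal pairs $(v,\e)$,
\begin{gather*}
\pa_rv=(\Re q_*)\,\e+(\Im q_*)\,v\wedge\e-\frac{e_3-v_3v}r,\qquad\pa_r\e=-(\e\cdot\pa_rv)v,\\
v(\la)=e_1,\qquad\e(\la)=(\cos a)\,e_3+(\sin a)\,e_2 .
\end{gather*}
In this frame $q=q_*$, $\zeta=\la e^{ia}$ and, by \eqref{Gamma}, $c=-\ell^{-2}$. By Lemma \ref{compare}, $v(\la^2)=e_3+O(\ell^{-1})$ and $v(2)=-e_3+O(\ell^{-1})$. Where $q_*$ vanishes, the equation for $v$ is linear in stereographic coordinates, and
\[
\frac{v_1+iv_2}{1+v_3}=\xi'_a\,r\ \text{ for }r\le\la^2,\qquad\frac{v_1+iv_2}{1-v_3}=\frac{\xi_a}r\ \text{ for }r\ge2 .
\]
Here $\xi'_a$ and $\xi_a=O(\ell^{-1})$ are smooth in $a$. In particular $e^{\theta R}v$ is smooth at the origin, where it equals $e_3$.

For $r\ge2$ we replace $\xi_a$ by $\la+(\xi_a-\la)\chi_2(r)$, and call the resulting map $u_0^a\in\X$. It equals $Q_{\la,0}$ for $r\ge4$. The modification adds to $q$ a function supported in $[2,4]$ and of size $O(\ell^{-1})$ in $C^2$. By \eqref{form}, \eqref{grad} and Lemma \ref{compare},
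\[
\|q\|+\|A^*q\|+\|Hq\|+\|u_0^a-Q_{\la,0}\|_{\dot H^1}\lesssim\ell^{-1}.
\]
For $\la$ small, $u_0^a$ is therefore admissible with angle $a$, and $\varepsilon$-close to $Q_{\la,0}$ in $\dot H^1$.

Admissibility is open and $[-1,1]$ is compact. So if $\varphi\in H^\infty$ is 1-equivariant and small in $H^5$, all the maps $(u_0^a+\varphi)/|u_0^a+\varphi|$ are admissible, with an angle close to $a$. As $\frac\pi4<1$, Proposition \ref{shoot} applies on a subinterval. By Sections \ref{finite} and \ref{asymp}, one of these maps generates a solution satisfying \eqref{conv} and \eqref{speed}.

We set $u^a(x)=u_0^a(\la x)$. This fixed rescaling preserves the $\dot H^1$ distance and the conclusions, up to the values of $T$, $\kappa$ and $\eta$. Theorem \ref{main} is proved. \qed

\section*{Appendix: two ODE estimates}

Let $K=K(r,r')=\min(r/r',r'/r)$. If $r'$ lies between $\la$ and $r$, then $h(r)/h(r')\le2K$. We set
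\[
\mathcal Kf(r)=\int_0^\infty K^{3/4}f(r')\,dr'=r\int_0^\infty\min(s,s^{-1})^{3/4}f(sr)\,ds .
\]
The inequalities of Cauchy--Schwarz and Minkowski give
\begin{equation}\tag{A.1}\label{schur}
\|\mathcal Kf\|_{L^\infty}\lesssim\|f\|,\qquad\|r^{-1}\mathcal Kf\|_{L^p}\lesssim\|f\|_{L^p}\quad(p=2,4).
\end{equation}

\begin{proof}[Proof of Lemma \ref{elliptic}]
We have $Hf=Ap=-h\,\pa_r(p/h)$ and $h(\la)=1$. Hence $|p-p(\la)h|\le2\mathcal K|Hf|$, and \eqref{schur} gives the first two bounds. By \eqref{Gamma}, the function $f_1=f-\la p(\la)\Gamma$ satisfies
\[
\pa_r(rhf_1)=rh\,A^*f_1=rh\,(p-p(\la)h).
\]
The function $rh$ is increasing and vanishes at $0$, so $|f_1|\le r\|p-p(\la)h\|_{L^\infty}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{compare}]
The curve $\sigma^0=(\xi h,Z)$ solves $r\pa_r\sigma^0=-(e_3-Z\sigma^0)$, and $\sigma^0(\la)=\sigma(\la)$. Both curves lie on the sphere, so
\[
(\sigma-\sigma^0)\cdot\sigma=-(\sigma-\sigma^0)\cdot\sigma^0=\frac{d^2}2 .
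\]
Since $|e_3-Z\sigma^0|=h$, this gives $|\sigma_3-Z|\le hd+d^2$. Differentiating $d^2$, it also gives
\[
\Big|\pa_rd-\frac{\sigma_3+Z}{2r}\,d\Big|\le f\quad\text{a.e.}
\]
We integrate from $\la$, using $|\sigma_3-Z|\le d$ and $\pa_rh=Zh/r$:
\begin{equation}\tag{A.2}\label{gronwall}
d(r)\le2\,\Big|\int_\la^rK\exp\Big(\Big|\int_{r'}^r\frac{d(s)}{2s}\,ds\Big|\Big)f(r')\,dr'\Big| .
\end{equation}
As long as $d\le\frac12$ between $\la$ and $r$, the exponential is at most $K^{-1/4}$, and $d(r)\le2\mathcal Kf(r)\lesssim\delta_*$. For $\delta_*$ small, continuity shows that $d\le\frac12$ and $d\le2\mathcal Kf$ everywhere. The norm bounds then follow from \eqref{schur}.

Assume finally that $f\le M\min(1,r/\la)$ with $M\la\le1$. Then \eqref{gronwall} gives $d\le2Mr$ for $r\ge\la$, and $d\le8Mr^{3/4}\la^{1/4}$ for $r\le\la$. The latter bound implies $\int_0^\la d(s)\,ds/s\lesssim1$. So for $r\le\la$ the exponential in \eqref{gronwall} is bounded, and
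\[
d(r)\lesssim\int_r^\la\frac r{r'}\,\frac{Mr'}\la\,dr'\le Mr.\qedhere
\]
\end{proof}

\end{document}
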